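# Size and path length of random tries: a short proof of the Fuchs–Hwang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Hwang showed that the size and the external path length of a random trie are jointly asymptotically normal. The two are asymptotically independent for biased bits and strongly correlated for fair bits. We give a short probabilistic proof that assumes no earlier result on tries. We also derive their covariance formula by a direct residue calculation. That formula turns out to fail for an exceptional null set of biases. We determine this set exactly and prove the formula for every other bias.

## 1. Results and background

Keys are independent infinite strings of independent bits, with bit probabilities $p\in(0,1)$ and $q=1-p$. For a finite word $w$, let $P_w$ be the probability that a key begins with $w$, and let $N_w$ be the number of keys that do. The internal nodes of the trie are the words with $N_w\ge2$. The depth of a key is the number of its prefixes that are internal nodes. So for $n$ keys, the size $S_n$ and the external path length $K_n$ satisfy

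$$X_n:=\binom{S_n}{K_n}=\sum_wY(N_w),\qquad Y(j):=(1,j)^{\mathsf T}\,\mathbf 1\{j\ge2\}.$$

Let $V_n$ be the covariance matrix of $X_n$, and put

$$a=-\log p,\quad b=-\log q,\quad h=pa+qb,\quad h_2=pa^2+qb^2,\quad \lambda=(h_2-h^2)/h^3 .$$

If $a/b$ is rational, write $a\mathbb Z+b\mathbb Z=d\mathbb Z$ with $d>0$ and let $\mathcal X=(2\pi i/d)\mathbb Z$. Otherwise let $\mathcal X=\{0\}$. Set

$$\mathscr F[g](z)=\sum_{\chi\in\mathcal X}g(\chi)z^{-\chi}.$$

This function is periodic in $\log z$ in the rational case and constant otherwise. Constants $c,C>0$ depend only on $p$.

**Theorem 1.**

**(a)** For every $p$, we have $V_n\succeq cnI$ for large $n$. If deterministic $2\times2$ matrices $A_n$ satisfy $A_nV_nA_n^{\mathsf T}\to I$, then $A_n(X_n-\mathbb EX_n)\xrightarrow{d}\mathcal N(0,I)$.

**(b)** If $p\ne\frac12$, then $\operatorname{Var}S_n\asymp n$, $\operatorname{Var}K_n\sim\lambda n\log n$, $\operatorname{Corr}(S_n,K_n)\to0$, and

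$$\left(\frac{S_n-\mathbb ES_n}{\sqrt{\operatorname{Var}S_n}},\ \frac{K_n-\mathbb EK_n}{\sqrt{\operatorname{Var}K_n}}\right)\xrightarrow{d}\mathcal N(0,I).$$

**(c)** If $p=\frac12$, then $V_n=\Sigma_n+o(n)$, where $\Sigma_n=n\mathscr F[G](n)$ and the matrix $G$ is given by (10). Moreover,

$$\Sigma_n^{-1/2}(X_n-\mathbb EX_n)\xrightarrow{d}\mathcal N(0,I),\qquad \operatorname{Corr}(S_n,K_n)\sim F(n):=\frac{\mathscr F[G_{12}](n)}{\sqrt{\mathscr F[G_{11}](n)\,\mathscr F[G_{22}](n)}}.$$

The function $F$ is periodic in $\log n$, with mean value $0.927\ldots$.

To state the covariance formula, let $\gamma$ be Euler's constant, $\psi=\Gamma'/\Gamma$, and $\kappa_\ell=(p^\ell+q^\ell)/(1-p^\ell-q^\ell)$. Define

$$\begin{aligned}g(\chi)={}&\frac{\Gamma(\chi)}h\Bigl(1-\frac{\chi+2}{2^{\chi+1}}\Bigr)+\frac1h\sum_{\ell\ge2}\frac{(-1)^\ell\kappa_\ell}{\ell!}\,\Gamma(\chi+\ell-1)\bigl(2\ell^2-2\ell+1+\chi(2\ell-1)\bigr)\\&-\frac{\Gamma(\chi+1)}{h^2}\Bigl(\gamma+1+\psi(\chi+1)-\frac{h_2}{2h}\Bigr)-\frac1{h^2}\sum_{\chi'\in\mathcal X\setminus\{0\}}\Gamma(\chi-\chi'+1)(\chi'-1)\Gamma(\chi').\end{aligned}\tag{1}$$

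These are the coefficients $g^{(2)}_k$ of [4]. At $\chi=0$ the first term means its limit, $(\log2-\frac12)/h$. (Remark 1 of the arXiv version of [4] has a sign misprint here.)

**Theorem 2.** If $a/b$ is rational, then

$$\operatorname{Cov}(S_n,K_n)\sim n\,\mathscr F[g](n).\tag{2}$$

If $a/b$ is irrational, then (2) holds if and only if

$$\Lambda:=\limsup_{m\to\infty}\frac{\sqrt m\,e^{-\pi^2m/b}}{\operatorname{dist}(ma/b,\mathbb Z)}=0.$$

In particular, (2) holds whenever $a/b$ is not a Liouville number, and hence for almost every $p$. For a dense $G_\delta$ set of $p$, the ratio $\operatorname{Cov}(S_n,K_n)/n$ is unbounded.

Theorems 1 and 2 contain Theorems A and B of Fuchs and Hwang [4], with one necessary correction: Theorem A asserts (2) for all $p$.

### Previous proofs

The univariate limit laws are due to Jacquet and Régnier [7]. The only proof of the joint theorem that I know is the one in [4]. It obtains the covariance by analytic de-Poissonization and the evaluation of a Mellin convolution integral. It obtains the limit law from the multivariate contraction theorem of Neininger and Rüschendorf [12]. It also imports the variance asymptotics [5], their positivity [14], and $L^3$ estimates from the univariate theory [6].

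Janson [9] later treated additive functionals of tries probabilistically, using Rosenthal-type moment bounds and Nerman's conditional limit theorem. His main theorem assumes a bounded toll function, which covers $S_n$ but not $K_n$. Leckey, Neininger and Szpankowski [11] treat $K_n$ alone, for Markov sources, by the contraction method.

### What is new

The proof of Theorem 1 has three steps.

1. Inserting a key involves only its two longest matches. By the Efron–Stein inequality, this gives one $L^2$ estimate that de-Poissonizes both the covariance matrix and the limit law (§2).
2. Cutting the Poisson trie into small subtries gives nondegeneracy and normality, without any variance asymptotics (§3).
3. One identity, (7), reduces the dichotomy to the fact that a certain random walk is deterministic exactly when $p=\frac12$ (§4).

The other tools are Lyapunov's central limit theorem, Wald's identities and the key renewal theorem. This answers the question in [4] of whether the dichotomy has a probabilistic explanation. Contour integration appears only in §5, for Theorem 2, and no convolution integral arises. The criterion and the counterexamples in Theorem 2 appear to be new.

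Several ideas are borrowed. De-Poissonization through insertion costs goes back to Kesten and Lee [10] and Penrose and Yukich [13]. Independent subtries and renewal theory are used as in Janson [8, 9]. The covariance of the variable $Z_n$ below is the corrected Poissonized covariance of [4, 5]. The link between Diophantine approximation and the roots in §5 was studied, for expectations, by Flajolet, Roux and Vallée [3].

## 2. From $n$ keys to a Poisson number of keys

Build every $X_m$ from the first $m$ terms of one sequence of keys $\xi_1,\xi_2,\ldots$. Let $N\sim\operatorname{Po}(n)$ be independent of the keys, and put

$$Z_n=X_N-\mathbb EX_N-\beta_n(N-n),\qquad\beta_n=\operatorname{Cov}(X_N,N)/n.$$

Thus $Z_n$ is the coordinatewise projection of $X_N$ onto the orthogonal complement of $\{1,N\}$ in $L^2$.

**Lemma 3.** We have $\|X_n-\mathbb EX_n-Z_n\|_2=O(n^{3/8}\log n)$ and $V_n=\operatorname{Cov}Z_n+o(n)$.

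*Proof.* Let $\Delta_m$ be the change in $X_m$ when a further independent key $\xi$ is inserted. Let $L_i$ be the number of common prefixes of $\xi$ and $\xi_i$, counting the empty word. Let $L\ge L'$ be the two largest of $L_1,\dots,L_m$, with missing values taken as $0$.

Exactly $L'$ prefixes of $\xi$ are shared with two or more keys, and $L-L'$ are shared with exactly one. Hence

$$\Delta_m=(L-L',\ 2L-L')^{\mathsf T}.$$

Since $\mathbb P(L>k)\le m(p^2+q^2)^k$, we get

$$\|\Delta_m\|_4\le C\log(m+2).\tag{3}$$

For $l<m$, we have $\Delta_l=\Delta_m$ unless one of the two largest $L_i$ has index above $l$, where ties are broken at random. By exchangeability, this has probability at most $2(m-l)/m$. Cauchy–Schwarz and (3) give

$$\mathbb E|\Delta_m-\Delta_l|^2\le C\log^2(m+2)\sqrt{\frac{m-l}{m+1}}.\tag{4}$$

The Efron–Stein inequality [1, Theorem 3.1] states that $\operatorname{Var}W\le\sum_i\mathbb E(W-W_i)^2$, where $W$ and $W_i$ are square-integrable functions of independent variables and $W_i$ does not depend on the $i$th variable. Apply it to each coordinate of $X_m-X_l$, forming $W_i$ by deleting the $i$th key from both tries. The change is a copy of $\Delta_{m-1}$ if $i>l$, and a copy of $\Delta_{m-1}-\Delta_{l-1}$ if $i\le l$. By (3) and (4),

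$$\operatorname{tr}\operatorname{Cov}(X_m-X_l)\le C\log^2(m+2)\sqrt{m(m-l)}.\tag{5}$$

Now let $m\ge0$, $n\ge2$ and $k=|m-n|$. The mean of $X_m-X_n-(m-n)\mathbb E\Delta_n$ is a sum of $k$ terms $\pm\mathbb E(\Delta_j-\Delta_n)$ with $|j-n|\le k$. Bounding the variance by (5) and the mean by (4), we obtain

$$\mathbb E|X_m-X_n-(m-n)\mathbb E\Delta_n|^2\le C\log^2(n+k)\Bigl(\sqrt{k(n+k)}+k^2\sqrt{k/n}\Bigr).$$

Each moment of $(N-n)/\sqrt n$ is bounded, so averaging over $m=N$ gives

$$\mathbb E|X_N-X_n-(N-n)\mathbb E\Delta_n|^2=O(n^{3/4}\log^2n).$$

Project onto the orthogonal complement of $\{1,N\}$. This sends $X_N$ to $Z_n$ and $N-n$ to $0$. It sends $X_n$ to $X_n-\mathbb EX_n$, because $X_n$ is independent of $N$. Projection does not increase norms, so the first claim follows.

By (5) with $l=0$, we have $\|X_n-\mathbb EX_n\|_2=O(\sqrt n\log n)$. The two covariance matrices therefore differ by $O(n^{7/8}\log^2n)$. ∎

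The Poisson identity $\operatorname{Cov}(\varphi(N),N)=n\,\mathbb E[\varphi(N+1)-\varphi(N)]$ and (3) also give $\beta_n=\mathbb E\Delta_N=O(\log n)$.

From now on, $N_w$ refers to the trie with $N$ keys. It is Poisson with mean $x_w:=nP_w$. We write $v\preceq w$ if $v$ is a prefix of $w$. The sets of keys below pairwise incomparable words are independent.

## 3. Proof of Theorem 1(a)

For $1\le y<n$, let the *cut* $\mathcal W$ consist of the minimal words $w$ with $x_w\le y$. Every infinite string has exactly one prefix in $\mathcal W$. On the cut we have $pqy<x_w\le y$ and $\sum x_w=n$, so $|\mathcal W|\asymp n/y$. There are $|\mathcal W|-1$ words strictly above the cut.

For $w\in\mathcal W$, put $X^w=\sum_{v\succeq w}Y(N_v)$. The pairs $(N_w,X^w)$ are independent. Given $N_w=m$, the vector $X^w$ is distributed as $X_m$.

**Nondegeneracy.** Take $y=1$. Given the counts $(N_w)_{w\in\mathcal W}$, the vector $Z_n$ is a constant plus the sum of the independent vectors $X^w$. The law of total covariance gives

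$$\operatorname{Cov}Z_n\succeq\sum_{w\in\mathcal W}\mathbb P(N_w=3)\,V_3\succeq cnV_3.$$

The matrix $V_3$ is positive definite, because $X_3$ takes each of the non-collinear values $(2,5)$, $(3,7)$, $(3,8)$ with positive probability. By Lemma 3, $V_n\succeq cnI$ for large $n$. In particular, $A_nV_nA_n^{\mathsf T}\to I$ forces $\|A_n\|=O(n^{-1/2})$.

**Normality.** Take $y=\log^2n$. Each of the $O(n)$ words $v$ above the cut satisfies $\mathbb P(N_v\le1)\le(1+y)e^{-y}$, which decays faster than any power of $n$. Replacing $Y(N_v)$ by $(1,N_v)^{\mathsf T}$ for all these words therefore changes $X_N$ by $o(1)$ in $L^2$.

The sum of these $N_v$ is $\sum_{w\in\mathcal W}|w|N_w$. With $\mathbf e=(0,1)^{\mathsf T}$, Lemma 3 now gives

$$A_n(X_n-\mathbb EX_n)=\sum_{w\in\mathcal W}A_n(U_w-\mathbb EU_w)+o_{L^2}(1),\qquad U_w:=X^w+(|w|\mathbf e-\beta_n)N_w.$$

The summands are independent. The covariance matrix of their sum tends to $I$, since that of the left side does.

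By (3), $\|X_m\|_4\le Cm^2$. Also $|w|$ and $\beta_n$ are $O(\log n)$, so $\|U_w\|_4=O(\log^4n)$. The fourth moments of the summands thus add up to $O(n^{-1}\log^{16}n)$. Lyapunov's theorem, applied to each linear combination of the coordinates, finishes the proof. ∎

## 4. Proof of Theorem 1(b) and (c)

### 4.1. A covariance identity

Define the vector functions

$$\alpha(x)=e^{-x}(1+x,\ x)^{\mathsf T},\qquad f(x)=\mathbb EY(\operatorname{Po}(x))=(1,x)^{\mathsf T}-\alpha(x),\qquad\mu(z)=\sum_wf(zP_w).$$

Subscripts $1$ and $2$ denote coordinates. The sums over words below converge absolutely, because $f(x)$ and $xf'(x)$ are $O(x^2)$ and $\sum_w(|w|+1)P_w^2<\infty$. The series for $X_N$ has nonnegative terms and converges in $L^2$, so covariances may be computed term by term.

Let $v\preceq w$. Since $N_v-N_w$ is independent of $N_w$, the Poisson identity gives $\operatorname{Cov}(Y(N_w),N_v)=x_wf'(x_w)$. Taking $v$ empty and summing over $w$ shows that $\beta_n=\mu'(n)$.

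The vector $(1,N_v)^{\mathsf T}-Y(N_v)$ has mean $\alpha(x_v)$ and vanishes whenever $Y(N_w)\ne0$. Hence

$$\operatorname{Cov}\bigl(Y(N_v),Y(N_w)\bigr)=\alpha(x_v)f(x_w)^{\mathsf T}+x_w\,\mathbf e\,f'(x_w)^{\mathsf T}\qquad(v\preceq w).\tag{6}$$

For incomparable words the covariance is zero.

Now take one random key, and let $e^{-T_k}$ be the probability $P_w$ of its prefix $w$ of length $k$. Then $(T_k)$ is a random walk from $0$, with steps $a$ and $b$ taken with probabilities $p$ and $q$. Put $t=\log n$ and

$$D=\sum_{k\ge0}f'(e^{t-T_k}).$$

Two comparable words $v,w$ are both prefixes of the key with probability $\min(P_v,P_w)$. Thus

$$\mathbb ED=\mu'(n),\qquad n\,\mathbb E\,DD^{\mathsf T}=\sum_{v,w\text{ comparable}}\min(x_v,x_w)\,f'(x_v)f'(x_w)^{\mathsf T}.$$

Substitute $\mathbf e=f'(x_v)+\alpha'(x_v)$ in (6) and sum over all comparable pairs. The terms containing $f'(x_v)$ add up to $n\,\mathbb E\,DD^{\mathsf T}$. For the other terms, use

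$$\sum_{w\succeq v}f(x_w)=\mu(x_v),\qquad\sum_{w\succeq v}x_wf'(x_w)=x_v\mu'(x_v).$$

Since $\operatorname{Cov}Z_n=\operatorname{Cov}X_N-n\beta_n\beta_n^{\mathsf T}$, we arrive at

$$\boxed{\ \operatorname{Cov}Z_n=\sum_vR(nP_v)+n\operatorname{Cov}D\ }\tag{7}$$

where

$$R(x)=\operatorname{sym}\bigl(\alpha(x)\nu(x)^{\mathsf T}+x\alpha'(x)\nu'(x)^{\mathsf T}\bigr),\qquad\nu=2\mu-f,\qquad\operatorname{sym}A=\tfrac12(A+A^{\mathsf T}).$$

The first term of (7) is a standard renewal sum; compare [8, Theorem 5.1]. Let $\varphi$ be smooth on $[0,\infty)$, with $\varphi(0)=\varphi'(0)=0$, and suppose that it and all its derivatives decay exponentially. Then

$$\frac1z\sum_w\varphi(zP_w)=\frac1h\mathscr F[\varphi^*](z)+o(1),\qquad\varphi^*(s):=\int_0^\infty\varphi(x)x^{s-2}\,dx.\tag{8}$$

Indeed, with $J(y)=e^{-y}\varphi(e^y)$, the left side is $\sum_k\mathbb EJ(\log z-T_k)$. By the key renewal theorem [2, Chapter XI], this equals $h^{-1}\int J+o(1)$ if $a/b$ is irrational. Otherwise it equals $(d/h)\sum_{j\in\mathbb Z}J(\log z+jd)+o(1)$, and (8) is the Fourier expansion of that periodic sum.

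The function $\mu$ is smooth, is $O(x^2)$, and has derivatives of at most polynomial growth. So (8) applies to $R$, and the first term of (7) is $O(n)$.

### 4.2. Biased bits

Let $\tau=\tau(t)=\min\{k:T_k>t\}$. We have

$$f'(x)=\bigl(xe^{-x},\ 1-e^{-x}+xe^{-x}\bigr)^{\mathsf T},$$

so $|f'(e^y)-\mathbf e\,\mathbf 1\{y\ge0\}|\le Ce^{-|y|}$. The steps of the walk are bounded below. Hence, with deterministic error bounds,

$$D_1=O(1),\qquad D_2=\tau+O(1).$$

Wald's identities give $\mathbb E(T_\tau-h\tau)=0$ and $\mathbb E(T_\tau-h\tau)^2=(h_2-h^2)\mathbb E\tau$. Here $T_\tau=t+O(1)$ and $h_2-h^2=pq(a-b)^2>0$. Thus $\mathbb E\tau\sim t/h$ and $\operatorname{Var}\tau\sim\lambda t$. By (7), Lemma 3 and part (a), we get $\operatorname{Var}S_n\asymp n$ and $\operatorname{Var}K_n\sim\lambda n\log n$.

For the covariance, stop the walk slightly earlier, at $\tau'=\tau(t-t^{1/4})$, and let $\mathcal G$ be its history up to that time. Then $D_2=\tau'+O(t^{1/4})$. The terms with $k<\tau'$ contribute $o(1)$ to $D_1$. So the strong Markov property gives, uniformly,

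$$\mathbb E[D_1\mid\mathcal G]=\mu_1'(e^{t-T_{\tau'}})+o(1)=\mu_1'(e^t)+o(1).$$

The last step is (8) with $\varphi(x)=x^2e^{-x}$. It uses that $t-T_{\tau'}\to\infty$ uniformly and that $e^{\chi T_{\tau'}}=1$ for all $\chi\in\mathcal X$. Consequently,

$$\operatorname{Cov}(D_1,D_2)=\operatorname{Cov}\bigl(\mathbb E[D_1\mid\mathcal G],\tau'\bigr)+O(t^{1/4})=o(\sqrt t).$$

Hence $\operatorname{Cov}(S_n,K_n)=o(n\sqrt{\log n})$, and the correlation tends to $0$. Part (a) with $A_n=\operatorname{diag}(\operatorname{Var}S_n,\operatorname{Var}K_n)^{-1/2}$ completes the proof of (b). ∎

### 4.3. Fair bits

Now $T_k=k\log2$ is deterministic, so $\operatorname{Cov}D=0$. By (7), (8) and Lemma 3,

$$V_n=n\mathscr F[G](n)+o(n),\qquad G=R^*/\log2.$$

Since $V_n\succeq cnI$, part (a) applies with $A_n=\Sigma_n^{-1/2}$, and $\operatorname{Corr}(S_n,K_n)=F(n)+o(1)$.

To make $G$ explicit, write $\nu=f+2(\mu-f)$. The contribution of $f$ to $R$ is

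$$e^{-x}\begin{pmatrix}1+x&x\\x&x\end{pmatrix}-e^{-2x}\begin{pmatrix}(1+x)^2+x^3&x+x^3\\x+x^3&x-x^2+x^3\end{pmatrix}.$$

For every $p$, the Taylor series of $f$ and the identity $\sum_{|w|\ge1}P_w^\ell=\kappa_\ell$ give

$$\mu(x)-f(x)=\sum_{\ell\ge2}\kappa_\ell\frac{(-x)^\ell}{\ell!}\,(\ell-1,\ \ell)^{\mathsf T}.\tag{9}$$

As $\kappa_\ell$ decays geometrically, this series may be integrated term by term against $e^{-x}$ times a power of $x$.

In the present case $\kappa_{j+1}=1/(2^j-1)$. In $R$, the monomial $x^{j+1}$ is multiplied by $\alpha+(j+1)\alpha'=e^{-x}(1-jx,\ j+1-jx)^{\mathsf T}$. Euler's integral for $\Gamma$ now gives

$$G(s)\log2=\Gamma(s)Q(s)+2\sum_{j\ge1}\frac{(-1)^j\Gamma(s+j)}{(j+1)!\,(2^j-1)}\operatorname{sym}\left[\binom{j(s+j)-1}{j(s+j-1)-1}(j,\ j+1)\right],\tag{10}$$

where $Q$ is the symmetric matrix with entries

$$Q_{11}=\frac s{s-1}\Bigl(1-\frac{s^2+2s+5}{2^{s+2}}\Bigr),\qquad Q_{12}=1-\frac{s^2+s+4}{2^{s+2}},\qquad Q_{22}=1-\frac{s^2-s+4}{2^{s+2}}.$$

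The calculation is valid for $\Re s>1$ and extends analytically to $\Re s>-1$. On $\mathcal X$, the entries $G_{11},G_{12},G_{22}$ are the series $g^{(1)},g^{(2)},g^{(3)}$ given for fair bits in [4]. The appendix checks that $F$ is positive and has mean $0.927\ldots$. ∎

## 5. Proof of Theorem 2

The appendix shows that $\mathscr F[g]\ge c>0$. So (2) is equivalent to $\operatorname{Cov}(S_n,K_n)/n-\mathscr F[g](n)\to0$.

### 5.1. A formula valid for every $p$

Sum the $(1,2)$ entry of (6) over $v\preceq w$, and the $(2,1)$ entry over $v\prec w$. With Lemma 3, this gives

$$\frac{\operatorname{Cov}(S_n,K_n)}n=\frac1n\sum_vr(nP_v)+B(n)-\mu_1'(n)\mu_2'(n)+o(1),\tag{11}$$

where

$$r=\alpha_1\mu_2+\alpha_2(\mu_1-f_1),\qquad B(z)=\sum_w|w|P_wf_1'(zP_w).$$

The first term is covered by (8). For the others, put $\Phi(s)=pe^{as}+qe^{bs}$, so that $\sum_{|w|=k}P_w^{1-s}=\Phi(s)^k$. In the strip $-1<\Re s<0$, the Mellin transforms $\int_0^\infty(\cdot)\,z^{s-1}dz$ of $\mu_1'$, $\mu_2'$ and $B$ are, respectively,

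$$\frac{\Gamma(s+1)}{1-\Phi(s)},\qquad\frac{(s-1)\Gamma(s)}{1-\Phi(s)},\qquad\frac{\Gamma(s+1)\Phi(s)}{(1-\Phi(s))^2}.$$

Let $\rho$ range over the roots of $\Phi=1$, and write $h_\rho=\Phi'(\rho)$. Choose $\sigma_0\ge1$ so that $|\Phi(s)|\ge2$ for $\Re s\ge\sigma_0$. All roots satisfy $0\le\Re\rho<\sigma_0$. The roots on the imaginary axis are the points of $\mathcal X$, and there $\Phi'=h$ and $\Phi''=h_2$.

We claim that $|1-\Phi|+|\Phi'|\ge c$ everywhere. If $a=b$, this follows from $\Phi'=h\Phi$. Otherwise, say $a<b$. The point $(y_1,y_2)=(pe^{as},qe^{bs})$ lies in the closed set $|y_1|^b=|y_2|^a$. The unique solution of $y_1+y_2=1$, $ay_1+by_2=0$ has $|y_1|>\max(1,|y_2|)$, so it lies outside that set. This proves the claim.

Since $\Phi''$ is bounded in vertical strips, the roots are simple and uniformly separated. Moreover, in such a strip, $|1-\Phi|$ is bounded below at any fixed distance from the roots. As $\Gamma$ decays exponentially, we may move the Mellin inversion integrals from $\Re s=-\frac12$ to $\Re s=\sigma_0$. With $t=\log z$, the residues give

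$$\begin{aligned}\mu_1'(z)&=\sum_\rho\frac{\Gamma(\rho+1)}{h_\rho}z^{-\rho}+O(z^{-1}),\\ \mu_2'(z)&=\frac1h\Bigl(t+1+\gamma+\frac{h_2}{2h}+\sum_{\chi\in\mathcal X\setminus\{0\}}(\chi-1)\Gamma(\chi)z^{-\chi}\Bigr)+o(1),\\ B(z)&=t\sum_\rho\frac{\Gamma(\rho+1)}{h_\rho^2}z^{-\rho}+\sum_{\chi\in\mathcal X}\frac{\Gamma(\chi+1)}{h^2}\Bigl(\frac{h_2}h-h-\psi(\chi+1)\Bigr)z^{-\chi}+o(1).\end{aligned}$$

The $o(1)$ terms absorb the contributions with $\Re\rho>0$ that carry no factor $t$. Their coefficients are absolutely summable, so dominated convergence applies.

Substituting in (11) yields

$$\frac{\operatorname{Cov}(S_n,K_n)}n=\mathscr F[g](n)+\mathcal E(\log n)+o(1),\tag{12}$$

where

$$\mathcal E(t)=t\sum_{\Re\rho>0}c_\rho e^{-\rho t},\qquad c_\rho=\frac{\Gamma(\rho+1)}{h_\rho}\Bigl(\frac1{h_\rho}-\frac1h\Bigr).$$

The coefficient $g(\chi)$ arises here as $(r^*(\chi)-\Gamma(\chi+1))/h$ plus the second line of (1). By (9),

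$$r(x)=x(1+x)(e^{-x}-e^{-2x})+e^{-x}\sum_{\ell\ge2}\kappa_\ell\frac{(-x)^\ell}{\ell!}\bigl(\ell+(2\ell-1)x\bigr).$$

Termwise integration shows that $(r^*(\chi)-\Gamma(\chi+1))/h$ is the first line of (1), as required.

If $a/b$ is rational, then $\Phi$ has an imaginary period, so the roots have only finitely many real parts. Hence $\mathcal E(t)\to0$, which proves (2) in this case.

### 5.2. The irrational case

Put $\varepsilon_m=\operatorname{dist}(ma/b,\mathbb Z)$ and $\omega_m=\sqrt m\,e^{-\pi^2m/b}$, so that $\Lambda=\limsup\omega_m/\varepsilon_m$.

**Roots near the axis.** For a root $\rho$, write $a\rho=2\pi il+u$ and $b\rho=2\pi im+v$, with integers $l,m$ and $|\Im u|,|\Im v|\le\pi$. Then

$$pe^u+qe^v=1,\qquad bu-av=i\eta,\qquad\eta:=2\pi(ma-lb).$$

If $\Re\rho$ is small, the first equation forces $u$ and $v$ to be small. Conversely, the system has Jacobian $-h\ne0$ at the origin. So each pair $(l,m)$ with small $\eta$ gives exactly one small solution, and hence a root $\rho_m$. Taylor expansion gives $(u,v)=(q,-p)\,i\eta/h+O(\eta^2)$, and then

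$$h\,\Re\rho_m=\Re(pu+qv)=\frac{pq\eta^2}{2h^2}+O(|\eta|^3),\qquad h_{\rho_m}-h=\frac{ipq(a-b)\eta}h+O(\eta^2).$$

Here $|\eta|=2\pi b\,\varepsilon_m$ and $\Im\rho_m=2\pi m/b+O(\varepsilon_m)$.

Fix a large $m_0$, and let $\mathcal M=\{m\ge m_0:\varepsilon_m\le1/m\}$. This set is infinite by Dirichlet's theorem, and restricting $m$ to it does not change $\Lambda$. By Stirling's formula,

$$\Re\rho_m\asymp\varepsilon_m^2,\qquad|c_{\rho_m}|\asymp\omega_m\varepsilon_m\qquad(m\in\mathcal M).\tag{13}$$

Apart from these roots and their conjugates, every nonzero root has $\Re\rho\ge c|\rho|^{-2}$. Those remaining roots contribute $o(1)$ to $\mathcal E(t)$ by dominated convergence, because $te^{-t\Re\rho}\le1/\Re\rho$.

**Sufficiency.** Suppose $\Lambda=0$. Group the $m\in\mathcal M$ according to $2^{-j-1}<\varepsilon_m\le2^{-j}$. Since $\omega_m$ decays geometrically, its sum over a group is at most a constant times the first term. That sum is therefore $\delta_j2^{-j}$, with $\delta_j\to0$. By (13),

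$$|\mathcal E(t)|\le C\sum_j\delta_j\,4^{-j}t\,e^{-c4^{-j}t}+o(1).$$

Each term tends to $0$, and $\sum_j4^{-j}t\,e^{-c4^{-j}t}$ is bounded uniformly in $t$. Hence $\mathcal E(t)\to0$, and (2) holds.

**Necessity.** Let $\rho=\rho_m$ with $m\in\mathcal M$ large, and put $\sigma=\Re\rho$. The roots are uniformly separated and the coefficients $c_{\rho'}$ are absolutely summable, so

$$\int_0^\infty\mathcal E(t)e^{-\bar\rho t}\,dt=\sum_{\Re\rho'>0}\frac{c_{\rho'}}{(\rho'-\rho+2\sigma)^2}=\frac{c_\rho}{4\sigma^2}+O(1).$$

By (13),

$$\frac{\omega_m}{\varepsilon_m}\asymp\frac{|c_\rho|}\sigma\le4\sigma\int_0^\infty|\mathcal E(t)|e^{-\sigma t}\,dt+O(\sigma).$$

Letting $m\to\infty$ gives $\Lambda\le C\limsup_{t\to\infty}|\mathcal E(t)|$. This upper limit is unchanged along $t=\log n$, because $\mathcal E'(t)=O(1+t)$ and the gaps between these points are $O(e^{-t})$. By (12), formula (2) fails if $\Lambda>0$, and $\operatorname{Cov}(S_n,K_n)/n$ is unbounded if $\Lambda=\infty$.

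**The exceptional set.** If the irrational number $a/b$ is not Liouville, then $\varepsilon_m\ge cm^{-C}$, so $\Lambda=0$.

On the other hand, for each $k$, consider the set of $p$ such that $\varepsilon_m<e^{-m^2}$ for some $m\ge k$. It is open. It is also dense, since it contains every $p$ with $a/b$ rational. Intersect these sets over $k$ and remove the countably many $p$ with $a/b$ rational. By Baire's theorem the result is a dense $G_\delta$ set, and on it $\Lambda=\infty$. ∎

## Appendix. Two numerical checks

These checks justify the decimal $0.927$ and the use of "$\sim$" in place of an additive error.

In the rational case $d\le\log2$, so the points of $\mathcal X$ are at least $2\pi/\log2>9$ apart. From $|\Gamma(1+i\theta)|^2=\pi\theta/\sinh\pi\theta$, we get, for every $p$,

$$\delta:=\sum_{\chi\in\mathcal X\setminus\{0\}}|\Gamma(\chi+3)|<10^{-3}.$$

Also $f(x)=x^2\int_0^1(y,1)^{\mathsf T}e^{-yx}\,dy$. So each coordinate of $\mu$ and of $\mu-f$ is a positive mixture of the functions $x^2e^{-yx}$, $0\le y\le1$. The total mass is at most $M:=\sum_wP_w^2=1/(2pq)$, and $M\ge2$.

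**The mean of $F$.** Let $p=\frac12$. Summing the geometrically convergent series (10) at $s=0$ gives

$$R_{11}^*(0)=0.58630\ldots,\qquad R_{12}^*(0)=1.23326\ldots,\qquad R_{22}^*(0)=3.01720\ldots.$$

Hence $R_{12}^*(0)/\sqrt{R_{11}^*(0)R_{22}^*(0)}=0.92724\ldots$.

Each coordinate of $\nu$ is a mixture as above, of mass at most $3$. For $U(x)=x^2e^{-yx}$,

$$\alpha U+x\alpha'U'=x^2e^{-(1+y)x}\bigl(1-x+yx^2,\ \ 2-(1+y)x+yx^2\bigr)^{\mathsf T}.$$

So for $\chi\ne0$,

$$|R_{ij}^*(\chi)|\le3\bigl(2|\Gamma(\chi+1)|+|\Gamma(\chi+2)|+\tfrac14|\Gamma(\chi+3)|\bigr)\le3|\Gamma(\chi+3)|.$$

Each $\mathscr F[G_{ij}]$ therefore deviates from its mean by less than $0.6\%$, and $F$ is positive. The first-order deviations average to zero, and the remaining terms in the Taylor expansion of $F$ total less than $10^{-4}$. The mean of $F$ thus lies between $0.9271$ and $0.9274$.

**Positivity of $\mathscr F[g]$.** For every $p$, we have $1/h\le M$ and $\frac12\le h_2/(2h^2)\le M$. Since $f(x)/x^2$ is decreasing, $\mu\ge Mf$ coordinatewise. Hence

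$$r^*(0)\ge M(\log2+\tfrac12)+(M-1)(\log2-\tfrac12).$$

Set aside the sum over $\chi'$ in (1), whose total contribution to $h\mathscr F[g]$ has modulus at most $M(1+\delta)\delta$. The rest of $hg(0)$ is

$$r^*(0)-1-\frac1h+\frac{h_2}{2h^2}\ge(2\log2-1)M-\log2>0.039M.$$

For $\chi\ne0$, the mixture representation gives $|r^*(\chi)|\le M(|\Gamma(\chi+1)|+2|\Gamma(\chi+2)|)$. Also $|\gamma+\psi(\chi+1)|\le2|\chi|$. So the rest of $hg(\chi)$ has modulus at most $M|\Gamma(\chi+3)|$. Altogether,

$$h\mathscr F[g]\ge(0.039-3\delta)M>0.$$
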